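# Statistical Mechanics Analysis of the Cardinalities in the Number Partitioning Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

The number partitioning problem asks for a division of $N$ random weights into two sets whose sums are as close as possible. We determine its low-energy spectrum for every prescribed difference $mN$ between the cardinalities of the sets. With high probability, either sorting the weights gives the optimum, or the lowest energies form a Poisson process with an explicit, instance-dependent density. This closes the gap in the phase diagram of Borgs, Chayes, Mertens and Pittel, and it covers the critical point $m=\sqrt2-1$, where the logarithm of the optimal energy scales as $N^{3/4}$. We also obtain the joint distribution of the energy and the cardinality difference of the unconstrained optimum, with vanishing relative error even at exponentially unlikely values of $m$. Finally, we prove that the largest differencing method gives a cardinality difference of order $\sqrt{\ln N}$, with a half-Gaussian limit law.

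## 1 Introduction

Statistical mechanics describes the optimal cost of many random optimization problems, but the optimal configurations themselves are harder to characterize, and they are often studied through a relaxation. In this paper we study the cardinalities of the optimal sets in the number partitioning problem (NPP) without relaxing it. All derivations are rigorous.

An instance of the NPP is a list of weights ${\bf a}=(a_1,\ldots,a_N)$. A partition is a pair $\pm{\bf s}$ of Ising configurations. Its energy and its cardinality difference are

$$E({\bf s})=|{\bf a}\cdot{\bf s}|,\qquad M=Nm=\Big|\sum_j s_j\Big| . \tag{1}$$

We write $E_u$ for the minimal energy over all partitions, and $E_M$ for the minimum at fixed $M\equiv N \pmod 2$. The weights are independent and uniform, either on $(0,1]$ (real weights, $Q=\infty$) or on $\{1/Q,2/Q,\ldots,1\}$ with $Q\ge N^4$ (integer weights, after multiplication by $Q$). In the second case a partition is called perfect if $E\le 1/Q$.

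Ferreira and Fontanari [1] replaced the Ising spins by spherical ones and found that $m$ is not self-averaging at the minima of this relaxation, having the density

$$\mathcal P_c(m)=\sqrt{8N/\pi}\;e^{-2Nm^2},\qquad m\ge 0 . \tag{2}$$

Their simulations suggested the same scale, $m\sim N^{-1/2}$, for the true optimum and for the differencing method of Karmarkar and Karp [2]. They had earlier observed that $E_M$ is extensive above $m_c=\sqrt2-1$ [3].

The unconstrained energies are now well understood. The optimum is of order $\sqrt N\,2^{-N}$ [4,5], and the low-lying levels are Poisson distributed [6,7]. The same statistics holds for sets of equal cardinalities [8]. Poisson limits at extensive energies have recently been obtained for randomly thinned sets of configurations [9].

The closest work to ours is that of Borgs, Chayes, Mertens and Pittel [10], on integer weights with $Q=2^{\kappa N}$. They found the distribution of the cardinality difference for $\kappa<1$. For $0<m<m_c$ they proved that perfect partitions exist when $\kappa<\kappa_-(m)$ and do not exist when $\kappa>\kappa_c(m)$. These two curves are distinct, and the region between them was left open, together with the exponential rate of $E_M$ and the uniqueness of the optimum. To our knowledge these questions have remained open. We take the saddle point and the form of the density of states from [10], and the use of factorial moments, with replicas classified by rank, from [6–8]. The additional step is to condition on the leading digits of the weights. This freezes the large fluctuations of the density of states but leaves enough randomness to compute all the moments.

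The paper is arranged as follows. In section 2 we calculate the density of states at fixed $M$, and in section 3 the correlations between energy levels. In section 4 we obtain the law of the constrained spectrum for every $M$, Eq. (19), and show that the threshold for perfect partitions is $\kappa_c(m)$. In section 5 we derive the distribution of cardinalities of the true optimum, Eq. (25), of which Eq. (2) is the central part. In section 6 we show that the largest differencing method has $m\sim\sqrt{\ln N}/N$. Section 7 contains concluding remarks.

## 2 Density of states

Throughout, $c$ and $C$ are positive constants, which may depend on the number of replicas. The symbol $N^{-\infty}$ denotes a quantity smaller than every power of $1/N$, $O_P$ denotes a bound in probability, and $\mathcal G$ is a standard Gaussian variable.

Let $\Sigma_M$ be the sector of configurations with $\sum_js_j=M\ge0$, and let $\Sigma_u$ be the whole cube. On $\Sigma_M$, the product ${\bf a}\cdot{\bf s}$ is minimized by the sorted configuration, which gives the sign $+1$ to the $(N+M)/2$ smallest weights. Define

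$$\Delta=-\min_{\Sigma_M}{\bf a}\cdot{\bf s}=\min_\mu F(\mu),\qquad F(\mu)=\sum_j|a_j-\mu|-\mu M . \tag{3}$$

The second equality holds because $-{\bf a}\cdot{\bf s}=\sum_j(\mu-a_j)s_j-\mu M\le F(\mu)$, with equality for the sorted configuration when $\mu$ is the $(N+M)/2$-th smallest weight. If $\Delta\le0$, the sorted partition is optimal and $E_M=|\Delta|$.

Put $p=(1+m)/2$. The convex function $F$ has slope $O_P(\sqrt N)$ at $p$, and it has a minimizer at $p+O_P(N^{-1/2})$. Hence $\Delta=F(p)+O_P(1)$. With $U$ uniform on $[0,1]$, the central limit theorem gives

$$\frac{\Delta-N(\tfrac12-p^2)}{\sqrt{N\,{\rm Var}|U-p|}}\longrightarrow\mathcal G \tag{4}$$

along every sequence $M(N)$. Since ${\rm Var}|U-p|\ge1/48$, the event $|\Delta|\le2N^{2/5}$ has vanishing probability. We call the sector *open* if $\Delta\ge N^{2/5}$. Only open sectors need further analysis.

**Typical instances.** Set $T=N^3$ and $\delta=N^{-2}$. An instance is *regular* if

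$$\Big|\sum_{j:\,a_j\in I}e^{ita_j}-N\int_Ie^{itx}dx\Big|\le N^{3/5} \tag{5}$$

for all intervals $I\subset[0,1]$ and all $|t|\le2T$.

Irregular instances have probability at most $e^{-N^{1/6}}$ for large $N$. To see this, apply Hoeffding's inequality, with deviation $N^{3/5}/10$, to the polynomially many cases in which $t$ and the endpoints of $I$ are multiples of $1/N$. Rounding $t$ changes each term of (5) by at most 1. Rounding the endpoints is controlled by the case $t=0$. Discreteness of the weights changes the mean by $O(NT/Q)=O(1)$.

The case $t=0$ of (5) and an integration by parts give

$$\sum_jg(a_j)=N\int_0^1g(x)\,dx+O(N^{3/5}) \tag{6}$$

for any function $g$ of bounded variation, with a constant proportional to that variation.

Divide $(0,1]^N$ into cubic cells of side $\delta$. An instance is *typical* if it is regular and the irregular instances have conditional probability at most $e^{-N^{1/7}}$ in its cell. By Markov's inequality, the instance is typical with probability tending to one.

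We now fix a typical instance ${\bf b}$ and a sector $M$ that is open for ${\bf b}$. All estimates below are uniform in these choices. We draw ${\bf a}$ from the cell $\mathcal C$ of ${\bf b}$, and denote the corresponding average and probability by $\langle\cdots\rangle_{\mathcal C}$ and $P_{\mathcal C}$. The $a_j$ are still independent, and $|{\bf a}\cdot{\bf s}-{\bf b}\cdot{\bf s}|\le1/N$ for every ${\bf s}$.

**The saddle point.** The entropy of the sector is defined by

$$S_M=\min_{h,\beta}\Phi(h,\beta),\qquad\Phi(h,\beta)=\sum_j\ln2\cosh(h-\beta b_j)-hM . \tag{7}$$

Since $\Delta>0$, a convex combination of the sorted configuration and $(m,\ldots,m)$ gives a point ${\bf y}\in(-1,1)^N$ with $\sum_jy_j=M$ and ${\bf b}\cdot{\bf y}=0$. Then $\Phi=\sum_j(\ln2\cosh z_j-y_jz_j)$, where $z_j=h-\beta b_j$. So $\Phi$ is strictly convex and tends to infinity. At its unique minimum the local magnetizations $m_j=\tanh(h-\beta b_j)$ satisfy

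$$\sum_jm_j=M,\qquad\sum_jb_jm_j=0 . \tag{8}$$

We have $\beta\ge0$, since otherwise $m_j$ would increase with $b_j$ and the second sum would be positive. If $\beta>0$, the $m_j$ take both signs, so $h=\beta\mu$ with $\mu\in[0,1]$. If $\beta=0$, then $h=0$ and we set $\mu=1/2$.

Let ${\bf s}^*$ be the sorted configuration. By (8),

$$\Delta=\sum_j(b_j-\mu)(m_j-s_j^*)\le2\sum_j|b_j-\mu|\,e^{-2\beta|b_j-\mu|}.$$

Every interval of length $N^{-1/3}$ contains at most $2N^{2/3}$ weights. If $\beta\ge N^{1/3}$, the right side would therefore be $O(N^{1/3})$, contrary to $\Delta\ge N^{2/5}$. Thus

$$B=\max(1,\beta)\le N^{1/3},\qquad n=N/B\ge N^{2/3}.$$

Choose an interval $I\subset[0,1]$ of length $1/B$ containing $\mu$, and call the spin $j$ *active* if $a_j\in I$. A regular instance has $n(1+o(1))$ active spins, and they satisfy $v_j=1-m_j^2\ge c$.

Let $\nu$ be the product measure on the whole cube with means $m_j$. By (8), its entropy is $S_M$, so $S_M\ge cn$. Moreover,

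$$\nu({\bf s})=\exp(-S_M-\beta\,{\bf b}\cdot{\bf s})\qquad\text{for }{\bf s}\in\Sigma_M . \tag{9}$$

For the unconstrained sector we take $\nu$ uniform and $S_u=N\ln2$. With $H$ the Hessian of $\Phi$ at its minimum, define

$$\Lambda_M=\frac{e^{S_M}}{\pi\sqrt{\det H}},\qquad\Lambda_u=2^N\sqrt{\frac3{2\pi N}} . \tag{10}$$

**The smoothed density.** Let $D(x)=\frac1{2\pi}\int_{-T}^Te^{itx}dt$. For each sector $\Sigma$ put

$$W({\bf a},x)=\sum_{{\bf s}\in\Sigma}\nu({\bf s})\,D({\bf a}\cdot{\bf s}-x).$$

We evaluate this for regular ${\bf a}\in\mathcal C$ and $|x|\le1/N$. Since $\sum_js_j-M$ is even, the constraint is represented by an integral over an angle $\theta$ of period $\pi$. Shifting $\theta$ by $t\mu$ gives

$$W=\frac1{2\pi^2}\int_{-T}^T\!dt\int_{-\pi/2}^{\pi/2}\!d\theta\sum_{\bf s}\nu({\bf s})\,e^{i(\theta-t\mu)(\sum_js_j-M)+it({\bf a}\cdot{\bf s}-x)} , \tag{11}$$

where the sum now runs over the whole cube. The modulus of the integrand is $\prod_j[1-v_j\sin^2(\theta+t(a_j-\mu))]^{1/2}$. To bound it we use

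$$\sum_{j\ {\rm active}}\sin^2\big(\theta+t(a_j-\mu)\big)\ge cn\min(1,\theta^2+t^2/B^2). \tag{12}$$

For $|t|\ge B$, Eq. (5) bounds the left side below by $n(1-\sin1)/2-N^{3/5}$, which proves (12). For $|t|\le B$, the arguments of the sines are at most $\pi/2+1$ in modulus, so each squared sine exceeds $c$ times its squared argument. The first and last thirds of $I$ each contain at least $n/4$ weights. A pair of weights taken from opposite thirds contributes at least $c(\theta^2+t^2/B^2)$, and (12) again follows.

The region $|t|\ge B$ therefore contributes $N^{-\infty}$ to (11). In the remaining region put $\theta=u/\sqrt n$ and $t=Bw/\sqrt n$. The integrand is then dominated by $e^{-c(u^2+w^2)}$. For bounded $u$ and $w$ we may replace ${\bf a}\cdot{\bf s}-x$ by ${\bf b}\cdot{\bf s}$, which changes the phase by $O(1/N)$. By (8), the phase becomes

$$n^{-1/2}\sum_j(s_j-m_j)(u+wd_j),\qquad d_j=B(b_j-\mu).$$

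Since $v_j\le Ce^{-2|d_j|}$, regularity gives $\sum_jv_j(1+|d_j|)^3\le Cn$. The third absolute moments of the terms in the phase thus add up to $O(n^{-1/2})$, and Lyapunov's theorem applies. The covariance matrix is

$$\Gamma=\frac1n\sum_jv_j\begin{pmatrix}1&d_j\\d_j&d_j^2\end{pmatrix},\qquad\det\Gamma=\frac{B^2}{n^2}\det H .$$

Its eigenvalues lie between $c$ and $C$, the lower bound coming from the pairing argument above. Dominated convergence yields $W=(1+o(1))B/(\pi n\sqrt{\det\Gamma})$.

In the unconstrained sector, $W=\frac1{2\pi}\int_{-T}^Te^{-itx}\prod_j\cos(ta_j)\,dt$. The same argument applies with $\theta=\mu=0$, $B=1$ and $\sum_ja_j^2\sim N/3$. In both cases the result is

$$W({\bf a},x)=(1+o(1))\,\Lambda e^{-S},\qquad c/N\le\Lambda e^{-S}\le C . \tag{13}$$

## 3 Correlations between energy levels

Equation (13) resolves energies only on the scale $1/T$. We now use the randomness left inside the cell to reach the scale of individual levels.

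Take a fixed number $k$ of replicas ${\bf s}^1,\ldots,{\bf s}^k$, each assigned either to $\Sigma_M$ or to $\Sigma_u$. A superscript $\alpha$ on $\nu$, $S$, $\Lambda$ or $W$ refers to the sector of replica $\alpha$. Let $1/Q\le\epsilon\le1/N$, and let $A\subset[-\epsilon,\epsilon]^k$ be measurable. Denote by $\mathcal N(A)$ the number of $k$-tuples such that ${\bf s}^\alpha\ne\pm{\bf s}^\gamma$ for $\alpha\ne\gamma$ and $({\bf a}\cdot{\bf s}^\alpha)_{\alpha\le k}\in A$.

For real weights, $|A|$ will mean the volume of $A$. For integer weights, the vector $(Q{\bf a}\cdot{\bf s}^\alpha)_\alpha$ lies in the lattice $\mathcal L$ of integer vectors whose coordinates have equal parity. We then define $|A|$ as $2^{k-1}Q^{-k}$ times the number of points of $\mathcal L/Q$ in $A$.

A configuration can contribute only if $|{\bf b}\cdot{\bf s}|\le2/N$. By (9), it then satisfies

$$e^S\nu({\bf s})=1+o(1). \tag{14}$$

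View a tuple as a $k\times N$ matrix with columns $\sigma_j\in\{\pm1\}^k$. Call it *rich* if each of the $2^k$ possible columns occurs at least $\sqrt N$ times, and *poor* otherwise. Under $\prod_\alpha\nu^\alpha$ the columns are independent. At least $N^{2/3}/2$ of them, those with $b_j\in I$, take each value with probability at least $c$. By the Chernoff bound, the poor tuples have total weight $N^{-\infty}$.

**Rich tuples.** These automatically satisfy ${\bf s}^\alpha\ne\pm{\bf s}^\gamma$. Let $\tau_1=(1,\ldots,1)$, and for $2\le r\le k$ let $\tau_r$ be $\tau_1$ with its $r$-th sign reversed. These vectors form a basis of $\mathcal L$. By Fourier inversion, the density of $({\bf a}\cdot{\bf s}^\alpha)_\alpha$ with respect to the measure $|\cdot|$ is

$$f({\bf x})=\frac1{(2\pi)^k}\int_\Omega d{\bf t}\;e^{-i{\bf t}\cdot{\bf x}}\prod_j\big\langle e^{ia_j{\bf t}\cdot\sigma_j}\big\rangle_{\mathcal C},\qquad\Omega=\{{\bf t}:|{\bf t}\cdot\tau_r|\le\pi Q\text{ for all }r\}. \tag{15}$$

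For $|w|\le\pi Q$ we have $|\langle e^{iwa_j}\rangle_{\mathcal C}|\le2\pi/(\delta|w|)$. Each $\tau_r$ occurs at least $\sqrt N$ times among the columns, so the integrand is bounded by

$$\prod_r\min\Big(1,\frac{2\pi}{\delta|{\bf t}\cdot\tau_r|}\Big)^{\sqrt N}.$$

Outside the cube $[-T,T]^k\subset\Omega$, some $|{\bf t}\cdot\tau_r|$ exceeds $cT=cN/\delta$. That region contributes $N^{-\infty}$, and hence

$$f({\bf x})=\Big\langle\prod_\alpha D({\bf a}\cdot{\bf s}^\alpha-x_\alpha)\Big\rangle_{\mathcal C}+N^{-\infty}.$$

Multiply by $\prod_\alpha\nu^\alpha({\bf s}^\alpha)$ and sum over the rich tuples in the assigned sectors. Since $|D|\le T$, adding the poor tuples to the right side costs only $N^{-\infty}$. The sum then factorizes into $\langle\prod_\alpha W^\alpha({\bf a},x_\alpha)\rangle_{\mathcal C}$. The irregular instances in the cell also cost only $N^{-\infty}$. By (13) and (14), the rich tuples contribute

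$$(1+o(1))\,|A|\prod_\alpha\Lambda^\alpha \tag{16}$$

to $\langle\mathcal N(A)\rangle_{\mathcal C}$.

**Poor tuples.** Choose a maximal linearly independent set $R$ of rows that contains the first row, and put $r=|R|$. We claim that these $r$ rows form a poor $r$-tuple.

This is clear if $r=k$. Otherwise some other row is a linear combination of them, with coefficient vector ${\bf q}$. If all $2^r$ columns occurred, we would have $({\bf q}\cdot\sigma)^2=1$ for every $\sigma\in\{\pm1\}^r$. All products $q_\alpha q_\gamma$ with $\alpha\ne\gamma$ would then vanish, and that row would equal a row of $R$ up to sign. This is excluded, so the claim holds.

By (14), there are at most $N^{-\infty}\prod_{\alpha\in R}e^{S^\alpha}$ contributing choices for the rows in $R$. Select $r$ columns on which these rows form an invertible matrix. Each remaining row is determined by its entries in those columns, so there are at most $C$ ways to complete the tuple.

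Now condition on the weights outside the selected columns. The inequalities $|{\bf a}\cdot{\bf s}^\alpha|\le\epsilon$, $\alpha\in R$, confine the $r$ selected weights to a cube of side $C\epsilon$. This has probability at most $(C\epsilon/\delta)^r$. Since $e^S\le CN\Lambda$, the poor tuples contribute at most

$$N^{-\infty}\sum_{R\ni1}\;\prod_{\alpha\in R}\epsilon\Lambda^\alpha=N^{-\infty}\,\epsilon\Lambda^1\prod_{\alpha\ge2}(1+\epsilon\Lambda^\alpha).$$

**The moment formula.** A partition has one representative in $\Sigma_M$ if $M>0$, and two in $\Sigma_0$ or $\Sigma_u$. We therefore define the level densities

$$\rho_M=2\Lambda_M\quad(M>0),\qquad\rho_0=\Lambda_0,\qquad\rho_u=\Lambda_u . \tag{17}$$

Suppose $A$ is invariant under sign changes of the coordinates. Adding the two contributions, we find that the mean number of ordered $k$-tuples of distinct partitions with energies in $A$ is

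$$(1+o(1))\,2^{-k}|A|\prod_\alpha\rho^\alpha+N^{-\infty}\,\epsilon\rho^1\prod_{\alpha\ge2}(1+\epsilon\rho^\alpha). \tag{18}$$

This mean depends only on the cell. Taking $k=1$ and $A=[-1/N,1/N]$ shows that $\rho_M$ is the same, up to a factor $1+o(1)$, at all typical points of $\mathcal C$ for which the sector is open. If ${\bf b}$ is a random instance, then ${\bf a}$ is one too. In limit statements we may therefore evaluate $\rho_M$ at the actual instance ${\bf a}$.

## 4 Constrained partitions

We first take real weights and place all replicas in $\Sigma_M$. Let $J\subset[0,\infty)$ be a bounded finite union of intervals. Since $S_M\ge cN^{2/3}$, the set $J/\rho_M$ lies in $[0,1/N]$.

By (18), the $k$-th factorial moment of the number of partitions with $\rho_ME\in J$ tends to $|J|^k$. This number is therefore asymptotically Poisson with mean $|J|$. Convergence of the means and of the void probabilities for all such $J$ implies convergence of the point process, by Kallenberg's criterion [11].

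We have thus proved the following for every sequence $M(N)$. **With probability tending to one, either $\Delta<0$ and the sorted partition is optimal, or the sector is open. In the second case, given the cell, the rescaled energies $\rho_ME$ converge to a Poisson process of unit rate on $[0,\infty)$.** In particular,

$$P_{\mathcal C}(\rho_ME_M>x)\longrightarrow e^{-x}. \tag{19}$$

For integer weights put $\lambda=\rho_M/Q$. If $\lambda\to0$, the lattice measure of the windows above is asymptotic to their volume, so the same Poisson limit holds. The limit process has no multiple points. Hence the optimal partition is unique with probability tending to one.

To count perfect partitions, take $A=\{0\}^k$ and $A=\{\pm1/Q\}^k$. The main terms in (18) are $\frac12\lambda^k$ and $\frac12(2\lambda)^k$. Energy $0$ requires $\sum_jQa_j$ to be even, and energy $1/Q$ requires it to be odd. Each parity has probability $\frac12+o(1)$ in the cell.

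Conditionally on the parity, the number of perfect partitions is therefore asymptotically Poisson, with mean $\lambda$ or $2\lambda$, whenever $\lambda$ converges. If $\lambda\to\infty$, the cases $k=1,2$ and Chebyshev's inequality show that this number is $(1+o(1))\lambda$ or $(2+o(1))\lambda$ in probability. Passing to subsequences, we obtain in all cases

$$P_{\mathcal C}(\text{a perfect partition exists in }\Sigma_M)=1-\tfrac12e^{-\lambda}-\tfrac12e^{-2\lambda}+o(1). \tag{20}$$

**Below the critical point.** Fix $0<m<m_c$ and let $M=mN+O(1)$. Then $p^2<1/2$, so by (4) the sector is open with probability tending to one. Define

$$L(m)=\min_{h,\beta}\Big\{\int_0^1\ln2\cosh(h-\beta x)\,dx-hm\Big\}. \tag{21}$$

The argument following (7) gives a unique minimizer $(h_m,\beta_m)$, and $\beta_m>0$ because $m>0$. At this point the gradient of $\Phi$ is $O_P(\sqrt N)$, and nearby its Hessian is at least $cN$. Hence $S_M=\Phi(h_m,\beta_m)+O_P(1)$, and the main term is a sum of independent variables. Since $\ln\rho_M=S_M+O(\ln N)$, Eq. (19) gives, for real weights,

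$$\frac{-\ln E_M-NL(m)}{\sqrt N}\longrightarrow\sigma_m\mathcal G,\qquad\sigma_m^2={\rm Var}\,\ln2\cosh(h_m-\beta_mU)>0 . \tag{22}$$

The function $L(m)/\ln2$ is the upper curve $\kappa_c(m)$ of [10]. For $Q=2^{\kappa N}$ we conclude the following.

- If $0<\kappa<\kappa_c(m)$, perfect partitions exist with probability tending to one.
- If $\kappa>\kappa_c(m)$, the optimum is unique with probability tending to one, and its energy obeys (19) and (22).
- If $\ln Q=NL(m)+y\sqrt N+o(\sqrt N)$, the probability of a perfect partition tends to $P(\sigma_m\mathcal G>y)$.

The region $\kappa_-\le\kappa<\kappa_c$ thus belongs to the perfect phase. The second statement proves the conjecture of [10] that their lower bound on the optimal energy is sharp. The third confirms the window of width $N^{-1/2}$ in $\kappa$ that they anticipated.

**At the critical point.** Take real weights and suppose $N^{2/5}\le\Delta=o(N)$. For $\beta>0$ and $h=\beta\mu$, Eq. (6) gives

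$$\Phi=\beta F(\mu)+N\int_0^1\ln\big(1+e^{-2\beta|x-\mu|}\big)dx+O(N^{3/5}).$$

The integral, extended to the whole line, equals $\pi^2/(12\beta)$. Choosing $\mu$ to minimize $F$, and $\beta=\pi\sqrt{N/(12\Delta)}$, we get $S_M\le\pi\sqrt{N\Delta/3}+O(N^{3/5})$.

In particular $S_M=o(N)$. This forces $\beta\to\infty$ at the true minimum, and the second equation in (8) then forces $\mu\to1/\sqrt2$. Consequently

$$S_M\ge\beta\Delta+(1-o(1))\frac{\pi^2N}{12\beta}-O(N^{3/5}).$$

Minimizing over $\beta$, and using $\sqrt{N\Delta}\ge N^{7/10}$, we obtain

$$S_M=(1+o(1))\,\pi\sqrt{N\Delta/3}. \tag{23}$$

Now let $M=m_cN+z\sqrt N+O(1)$. By (4), $\Delta/\sqrt N$ converges to a Gaussian variable $\xi$ with mean $-z/\sqrt2$ and variance $1/\sqrt2-2/3$. When $\Delta>0$ we use (19) and (23), and when $\Delta<0$ we have $E_M=|\Delta|$. The result is

$$-\frac{\ln E_M}{N^{3/4}}\longrightarrow\pi\sqrt{\frac{\max(\xi,0)}3} \tag{24}$$

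in distribution. At $m=m_c$, asymptotically half of the instances have an optimal energy of order $\sqrt N$. For the other half, $-\ln E_M$ is of order $N^{3/4}$.

## 5 Probability distribution of cardinalities

For real weights the unconstrained optimum is almost surely unique. Let $M^*$ be its cardinality difference. Fix $x>0$ and an open sector $M$, and put $\epsilon=x/\rho_u$.

For a partition $\chi$, let $Y_\chi$ be the number of partitions, of any cardinalities, with lower energy. The indicator of the event $\{M^*=M,\ E_u\le\epsilon\}$ is

$$\sum_{\chi\text{ in sector }M}{\bf 1}\{E(\chi)\le\epsilon\}\,{\bf 1}\{Y_\chi=0\}.$$

By the Bonferroni inequalities, ${\bf 1}\{Y=0\}$ lies between any two consecutive partial sums of $\sum_l(-1)^lY(Y-1)\cdots(Y-l+1)/l!$.

To average the $l$-th term, place the first replica in $\Sigma_M$ and $l$ further replicas in $\Sigma_u$. Take

$$A=\{{\bf x}:\ |x_1|\le\epsilon,\ |x_\alpha|<|x_1|\text{ for }\alpha\ge2\}.$$

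Then $2^{-k}|A|=\epsilon^{l+1}/(l+1)$, and (18) equals

$$(1+o(1))\,\frac{\rho_M}{\rho_u}\,\frac{x^{l+1}}{l+1}.$$

The error term in (18) carries the factor $\epsilon\rho_M$. It is therefore negligible however small $\rho_M/\rho_u$ may be.

We divide by $\rho_M/\rho_u$, let $N\to\infty$, and then let the number of terms grow. Since $\sum_l(-1)^lx^{l+1}/(l+1)!=1-e^{-x}$, we obtain, **uniformly over typical instances and all open sectors,**

$$P_{\mathcal C}\big(M^*=M,\ \rho_uE_u\le x\big)=(1+o(1))\,(1-e^{-x})\,\frac{\rho_M}{\rho_u}. \tag{25}$$

For $M>0$, the last factor is

$$\frac{\rho_M}{\rho_u}=\sqrt{\frac{8N}{3\pi\det H}}\;2^{-N}e^{S_M}. \tag{26}$$

By (3) and (6), $\Delta=N(\frac12-p^2)+O(N^{3/5})$. Equation (25) therefore covers every $m\le m_c-CN^{-2/5}$, while for $m\ge m_c+CN^{-2/5}$ the event is impossible.

Consider first $M=O(\sqrt N)$. At the origin $\Phi=N\ln2$, and its gradient is $(-M,0)$. Near the origin its Hessian is

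$$N\left[\begin{pmatrix}1&-1/2\\-1/2&1/3\end{pmatrix}+o(1)\right].$$

Hence $\det H\sim N^2/12$ and $S_M=N\ln2-2M^2/N+o(1)$. Equation (26) becomes $(1+o(1))(2/N)\,\mathcal P_c(M/N)$, where $2/N$ is the spacing of the allowed values of $m$.

Summed over $M\le y\sqrt N$, these probabilities account for all the mass as $x,y\to\infty$. It follows that

$$\sum_M\Big|P_{\mathcal C}(M^*=M)-\frac2N\,\mathcal P_c\Big(\frac MN\Big)\Big|\longrightarrow0 . \tag{27}$$

Moreover, $2M^*/\sqrt N$ and $\rho_uE_u$ converge jointly to $|\mathcal G|$ and an independent unit exponential variable.

The density (2), found in [1] for the relaxation, is thus exact for the true optimum in the central region. It remains so when the cell is given, that is, when roughly the first $2\log_2N$ binary digits of every weight are known.

The relaxation fails in the tails. For fixed $0<m<m_c$, the probability (25) is

$$\exp\big\{-N[\ln2-L(m)]+O_P(\sqrt N)\big\}.$$

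The trial point used for (23) gives $0\le L(m)\le\pi\sqrt{(1/2-p^2)/3}$. The rate therefore tends to $\ln2$ as $m\to m_c$, whereas (2) would give $2m_c^2\approx0.34$.

## 6 Differencing method

The largest differencing method (LDM) repeatedly replaces the two largest numbers of the list by their difference, thereby assigning them opposite signs [2]. We now find the cardinality difference of its output for real weights.

As in the analyses of its energy [12,13], we use the fact that the sorted weights are proportional to $x_i=e_1+\cdots+e_i$, with independent unit exponentials $e_i$. The common factor does not affect the partition. As in [14], we track how much each entry of the list contributes to the cardinality difference.

Put $\ell=\ln N$, $\omega=\ell^{1/4}$ and $\eta=\ell^{-4}$. Choose $K=6\ell+O(1)$ with the parity of $N$. The probability that some $e_i$ with $i>K$ exceeds $x_K$ is at most $N\langle e^{-x_K}\rangle=N2^{-K}=O(N^{-3})$. Outside this event, LDM begins by forming the differences $e_N,e_{N-2},\ldots,e_{K+2}$. Each of them stands for two weights of opposite signs.

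We are left with a list $Z$ consisting of the $K$ *marked* entries $x_1,\ldots,x_K$ and of $(N-K)/2$ independent *unmarked* exponentials. Running LDM on $Z$ gives each entry a sign $\varepsilon(z)$. These signs depend on the values in $Z$ and not on the marks, and

$$M=\Big|\sum_{z\ {\rm marked}}\varepsilon(z)\Big|\le K . \tag{28}$$

The following properties hold except with probability $O(\ell^{-3})$.

1. The spacings $e_1,\ldots,e_K$ all lie between $\eta$ and $\omega$.
2. All unmarked entries are below $\ell+\omega$, and $x_K>\ell+\omega$.
3. There are $\ell+O(\ell^{2/3})$ marked entries in $[0,\ell]$, and at most $5\omega$ in $[0,\omega]\cup[\ell-\omega,\ell+2\omega]$.
4. Every marked entry in $(\omega,\ell-\omega)$ has an unmarked entry within distance $\eta$ on each side.

The first three follow from union bounds and Poisson tail bounds. For the fourth, each of the intervals concerned contains on average at least $c\eta e^\omega$ unmarked entries. The failure probability is therefore at most $2K\exp(-c\eta e^\omega)$.

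Order the list as $z_1>z_2>\cdots$ and form the pairs $(z_1,z_2),(z_3,z_4),\ldots$ By properties 1 and 2, consecutive entries differ by at most $\omega$. LDM therefore differences these pairs in turn, as long as both members exceed $\omega$.

Call a pair *close* if it is not the first pair, its members differ by at most $\eta$, they have opposite signs, and exactly one of them is marked. Let $V\le K$ be the number of close pairs. A marked entry above $\ell+2\omega$ is paired with another marked entry, and the two cancel in (28). By properties 1 and 4, every marked entry in $(\omega,\ell-\omega)$, with at most one exception, belongs to a close pair. Hence $V=\ell+O(\ell^{2/3})$, and the sum in (28) equals the contribution of the close pairs plus $O(\omega)$.

When $z_1$ is marked, the joint density of the entries is proportional to $\exp(-z_1-\sum_{\rm unmarked}z)$. Given the values in $Z$, such a marking therefore has probability proportional to $\prod_{\rm marked}e^z$.

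Condition also on which pairs are close and on all marks outside them. The positions of the marks inside the close pairs are then independent. In each pair, the upper member is marked with a probability between $\frac12$ and $\frac12+\frac\eta4$. The contributions of these pairs can thus be coupled to $V$ independent fair signs, with failure probability at most $K\eta=O(\ell^{-3})$.

Outside the exceptional events, $M$ is the modulus of a sum of $\ell(1+o(1))$ fair signs, plus $O(\ell^{1/4})$. The exceptional events contribute $O(K^2\ell^{-3}+N^2N^{-3})=o(1)$ to the second moment. We conclude that

$$\frac M{\sqrt{\ln N}}\longrightarrow|\mathcal G| \tag{29}$$

in distribution, together with the first two moments. In particular,

$$\langle m\rangle\sim\frac1N\sqrt{\frac{2\ln N}\pi},\qquad\frac{\sqrt{{\rm Var}\,m}}{\langle m\rangle}\longrightarrow\sqrt{\frac\pi2-1}. \tag{30}$$

So $m$ is not self-averaging for LDM, and its relative fluctuation has the same limit as in the spherical relaxation. Its scale is much smaller, however. The decay $\langle m\rangle\sim N^{-1/2}$ reported in [1] for the differencing method cannot hold asymptotically for LDM.

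## 7 Conclusion

Once the leading digits of the weights are fixed, the low-lying levels of the NPP behave as independent random energies in every open sector, with the density (17). This yields the constrained optimum at all cardinalities, the exact threshold for perfect partitions, and the distribution of cardinalities of the unconstrained optimum. The spherical relaxation reproduces the centre of that distribution, but it misses the tails and does not describe the partitions found by LDM.

Two refinements are not established here. In the exponentially unlikely sectors, Eq. (25) holds for each fixed $x$, and we have not shown that the restriction on the energy can be removed there. For the true optimum we have proved convergence in distribution, but not convergence of moments. Both would require sharper bounds on the probability that the optimal energy is unusually large.
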